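# Stability Switching at Saddle-Node Bifurcations of Solitary Waves Is Possible but Not Generic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang showed that no linear-stability eigenvalue passes through zero at a saddle-node bifurcation of solitary waves in generalized nonlinear Schrödinger equations, and concluded that stability does not switch there. We settle this question for the whole spectrum when the potential is real and localized. For any fixed analytic nonlinearity, in any dimension, and for a generic potential, every bifurcation within the set of real solitary waves is a nondegenerate saddle-node, and its two branches have the same number of unstable eigenvalues. No spectral hypothesis is needed, and the waves may be large and sign-changing. Genericity cannot be dropped: the cubic-quintic equation has a saddle-node that meets all of Yang's hypotheses and joins a stable branch to an unstable one.

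---

In a finite-dimensional dynamical system, two fixed points that meet at a saddle-node bifurcation have different numbers of unstable eigenvalues [1]. Solitary waves of nonlinear Schrödinger (NLS) equations behave differently. Assuming that two linearization operators have simple kernels, Yang [2,3] proved that no eigenvalue passes through zero at a saddle-node, and inferred that stability does not switch. (Folds in constrained variational problems were studied earlier by Maddocks [4].) This inference also requires that no eigenvalue leave the imaginary axis at a nonzero point. For sign-changing waves, eigenvalues can do so after a collision, or from the continuous spectrum [5–8]. Yang's later analysis of pitchfork bifurcations excludes such events by assumption [9]. To our knowledge, it has not been determined whether they can coincide with a saddle-node, or whether a small change of the potential always separates the two.

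In this paper, we answer both questions. Our main result, Theorem 2, says that for a generic potential there is no switching of any kind at any saddle-node. The simplicity and nondegeneracy conditions assumed in [2] become part of the conclusion. Theorem 3 shows that switching does occur for exceptional potentials, so the conclusion of [2] is false without a further condition. The transversality framework follows [10–12], and our treatment of persistent eigenvalues is in the spirit of [13]. The new difficulty is that only the potential may be varied, and the variation must preserve the saddle-node. We overcome it by showing that a persistent degeneracy forces the potential to have more regularity than a generic potential has.

We study the equation
$$iU_t+\nabla^2U+F(|U|^2,x)U=0,\qquad F(\rho,x)=f(\rho,x)-V(x),\qquad x\in\mathbb R^N. \tag{1}$$
The real nonlinearity $f\not\equiv0$ is fixed. It is smooth on $[0,\infty)\times\mathbb R^N$ and analytic in $\rho$, with $f(0,x)=0$. Each $\partial_\rho^jf$ is bounded for bounded $\rho$, uniformly in $x$. Kerr, cubic-quintic and saturable nonlinearities are included. For any fixed integer $k\ge0$ and any $\gamma\ge0$, the potential belongs to the separable Banach space
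$$X=\{V\in C^k(\mathbb R^N;\mathbb R):\ e^{\gamma|x|}\partial^\alpha V\to0\text{ as }|x|\to\infty,\ |\alpha|\le k\},$$
with the weighted supremum norm. A subset is *residual* if it contains a countable intersection of open dense sets.

A solitary wave is a solution $e^{i\mu t}u(x)$, where $\mu>0$ and $u\not\equiv0$ is a real bounded $H^1$ solution of
$$\nabla^2u-\mu u+F(u^2,x)u=0. \tag{2}$$
Such a $u$ decays exponentially. Put $m=2\rho f_\rho$. Functions of $(\rho,x)$ are evaluated at $\rho=u^2$, and we set
$$L_0=\nabla^2-\mu+F,\qquad L_1=L_0+m,\qquad G_2=\partial_u^2[F(u^2,x)u].$$
A bifurcation of real solutions requires $\ker L_1\ne0$. We call the wave a *saddle-node* if it satisfies the conditions of [2]:
$$\ker L_1=\operatorname{span}\{\psi\},\qquad\langle u,\psi\rangle\ne0,\qquad\langle G_2,\psi^3\rangle\ne0. \tag{3}$$
The nearby waves then form a smooth curve on which $\mu$ has a nondegenerate extremum. The two halves of this curve are the two branches.

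With $\omega=i\lambda$, the linear-stability problem for modes proportional to $e^{\lambda t}$ is
$$H\Phi=\omega\sigma\Phi,\qquad \Phi=\begin{pmatrix}v\\w\end{pmatrix},\quad H=-\begin{pmatrix}L_1&0\\0&L_0\end{pmatrix},\quad\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \tag{4}$$
Here $H=-\nabla^2+\mu-K$, where the real symmetric matrix $K(x)$ vanishes at infinity. The essential spectrum consists of the real $\omega$ with $|\omega|\ge\mu$. The rest of the spectrum consists of isolated eigenvalues of finite multiplicity. The problem is invariant under conjugation and under $(\omega,v,w)\mapsto(-\omega,v,-w)$.

Let $n_{\rm u}$ be the number of eigenvalues with $\operatorname{Im}\omega>0$, counted with algebraic multiplicity. The wave is linearly stable if $n_{\rm u}=0$. The energy of an eigenfunction is $\mathcal E(\Phi)=\langle\Phi,H\Phi\rangle=\omega\langle\Phi,\sigma\Phi\rangle$. It vanishes when $\omega$ is not real.

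We call a saddle-node *definite* if

- (a) $\ker L_0=\operatorname{span}\{u\}$;
- (b) no real $\omega$ with $0<|\omega|<\mu$ has an eigenfunction with $\mathcal E=0$;
- (c) no real $\omega$ with $|\omega|\ge\mu$ has an $L^2$ eigenfunction with $\mathcal E\le0$.

Our first theorem combines the multiplicity count of [2] with the familiar Krein-signature argument (compare [5–7]). It rests on a compactness lemma.

**Lemma 1.** *Let $\mu_n\to\mu>0$ and $K_n\to K$ uniformly. Let $(\omega_n,\Phi_n)$ be eigenpairs of the corresponding problems, with $\mathcal E\le0$ and $\|\nabla\Phi_n\|^2+\mu\|\Phi_n\|^2=1$. Along a subsequence, $\omega_n\to\omega$ and $\Phi_n\rightharpoonup\Phi\neq0$ in $H^1$, where $(\omega,\Phi)$ solves (4) and $\mathcal E(\Phi)\le0$. If $\omega$ is outside the essential spectrum, the convergence is strong.*

**Proof.** Take a weak limit $\Phi$. Since $K$ vanishes at infinity, $K_n\Phi_n\to K\Phi$ in $L^2$. Hence
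$$\langle\Phi,K\Phi\rangle\ge1\ge\|\nabla\Phi\|^2+\mu\|\Phi\|^2,$$
which gives $\Phi\ne0$ and $\mathcal E(\Phi)\le0$. Testing the equations against $\sigma\Phi$ shows that $\omega_n$ converges. The last claim follows from $\Phi_n=(-\nabla^2+\mu_n-\omega_n\sigma)^{-1}K_n\Phi_n$. ∎

**Theorem 1.** *At a definite saddle-node, $n_{\rm u}$ is finite. It takes the same value for all solitary waves with $(u,\mu,V)$ nearby in $L^\infty\times\mathbb R\times L^\infty$. All nearby saddle-nodes are definite.*

**Proof.** The kernel of $H$ is spanned by $(0,u)$ and $(\psi,0)$. The form $\langle\cdot,\sigma\cdot\rangle$ is nondegenerate on it, because $\langle u,\psi\rangle\neq0$. So there are no generalized eigenfunctions, and zero has multiplicity two. For nearby waves, the total multiplicity in a fixed small disc about zero is therefore two.

For every solitary wave, zero has multiplicity at least two. Indeed, $(0,u)$ is an eigenfunction, and either $\ker L_1\ne0$ or $(L_1^{-1}u,0)$ is a generalized eigenfunction. Thus the disc contains no nonzero eigenvalue.

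Now take waves converging to the given one, with nonreal eigenvalues $\omega_n$, and apply Lemma 1. The limit $\omega$ is nonzero. By (c) it is outside the essential spectrum, so the convergence is strong and $\mathcal E(\Phi)=0$. By (b), $\omega$ is not real.

Applied to a constant sequence of waves, this shows that $n_{\rm u}$ is finite. It also shows that all nonreal eigenvalues of nearby waves lie near those of the given wave. Continuity of spectral projections now makes $n_{\rm u}$ constant.

Condition (a) is open. A sequence of violations of (b) or (c) would, by Lemma 1 again, give a violation in the limit. ∎

Our main result says that generically no hypothesis is needed.

**Theorem 2.** *For all $V$ in a residual subset of $X$, the solitary waves of (1) form a smooth one-dimensional manifold, and every wave with $\ker L_1\ne0$ is a definite saddle-node. In particular, $n_{\rm u}$ is the same on the two branches near each of these points, and stability does not switch at any of them.*

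We use two standard results.

- *Unique continuation* [14, §17.2]. An $H^2_{\rm loc}$ function on $\mathbb R^N$ that satisfies $|\nabla^2\Phi|\le C|\Phi|$ and vanishes on an open set is zero. The Carleman estimate applies componentwise, so $\Phi$ may be vector-valued.
- *Parametric transversality* [10,11]. Let $\mathcal G(z;V)$ be smooth on an open subset of a product of separable Banach spaces, with $D_z\mathcal G$ Fredholm. If the full derivative is onto at every zero, then for residual $V$ the operator $D_z\mathcal G$ is onto at every zero of $\mathcal G(\cdot\,;V)$.

The proof also needs two lemmas. For a ball $B$, write $\mathcal C=C^{k,1/2}(\overline B)$ and $S:D^2\ell=\sum S_{ij}\partial_i\partial_j\ell$. We call $V$ *rough* if, on every ball $B$,
$$\ell\in H^{k+2}(B),\quad \nabla^2\ell-V\in\mathcal C,\quad S\in\mathcal C,\quad S:D^2\ell\in\mathcal C\quad\Longrightarrow\quad\operatorname{tr}S\equiv0 .$$
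The matrix $S$ may be complex. Taking $\ell=0$ and $S=I$ shows that a rough potential is not smooth on any ball.

**Lemma 2.** *Rough potentials are residual in $X$.*

**Proof.** For a ball $B$ with rational center and radius, and an integer $n$, let $\mathcal N$ be the set of $V$ admitting $\ell,S$ for which the four norms above are at most $n$ and $|\operatorname{tr}S|\ge1/n$ on $B$. These countably many sets cover the potentials that are not rough. Each is closed, by weak compactness and the Arzelà–Ascoli theorem.

Suppose $V$ is an interior point of $\mathcal N$. Take a small nonzero real $\chi\in C_c^\infty(B')$, where $B'\Subset B$, and put
$$\varphi_j=j^{-k-2}\chi\sum_{i=1}^N\cos(jx_i).$$
For large $j$ we have $V+\nabla^2\varphi_j\in\mathcal N$, with data $\ell_j,S_j$. Along a subsequence, $S_j\to S$ in $C^k$.

The functions $\ell_j-\varphi_j$ are bounded in $H^{k+2}(B)$. Their Laplacians equal $V$ plus a bounded sequence in $\mathcal C$. By interior elliptic estimates, $\ell_j-\varphi_j$ is precompact in $H^{k+2}(B')$. Therefore
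$$S_j:D^2\varphi_j=S_j:D^2\ell_j-S_j:D^2(\ell_j-\varphi_j)$$
is precompact in $H^k(B')$. It tends weakly to zero, and hence strongly. However,
$$(\partial_1+\dots+\partial_N)^k(S_j:D^2\varphi_j)=-\chi\sum_iS_{ii}\cos(jx_i+k\pi/2)+o(1).$$
The squared $L^2$ norm of this expression tends to $\frac12\int\chi^2\sum_i|S_{ii}|^2>0$, a contradiction. ∎

Next we introduce local variations of a wave. Let $u\ne0$ on $\overline B$, and let $\varphi\in C_c^\infty(B)$ be real. The variation
$$\dot u=u\varphi,\qquad\dot\mu=0,\qquad\dot V=V_\varphi:=\rho^{-1}\nabla\!\cdot(\rho\nabla\varphi)+m\varphi \tag{5}$$
solves the linearization of (2), and $V_\varphi\in X$. It changes $H$ at the rate
$$W_\varphi=\rho^{-1}\nabla\!\cdot(\rho\nabla\varphi)\,I-\operatorname{diag}(2\rho m_\rho\varphi,\,0).$$
We write $(\Theta,\Phi)=\int\Theta\cdot\Phi\,dx$ for the pairing without conjugation.

**Lemma 3.** *Let $V$ be rough, let $u$ be a solitary wave with $0\ne\psi\in\ker L_1$, and put $\Psi=(\psi,0)$. There is a ball $B$, with $u\psi\neq0$ on $\overline B$, that has the following property. Suppose that $\Phi=(v,w)$ and $\Theta=(\tilde v,\tilde w)$ are $H^2_{\rm loc}$ solutions of (4) with the same real $\omega$, and that for some $c\in\mathbb C$,*
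$$(\Theta,W_\varphi\Phi)=c\,(\Psi,W_\varphi\Psi)\quad\text{for all }\varphi\in C_c^\infty(B). \tag{6}$$
*Then on $B$,*
$$v\tilde v=c\psi^2,\qquad\nabla\frac vu\cdot\nabla\frac{\tilde v}u+\nabla\frac wu\cdot\nabla\frac{\tilde w}u=c\Big|\nabla\frac\psi u\Big|^2. \tag{7}$$

**Proof.** Define $M=\partial_\rho(\rho m)$ and $\Lambda=M+\frac N2\rho M_\rho$. There is an open set of $x$ on which $f(\cdot,x)\not\equiv0$. If $f_j\rho^j$ is the leading Taylor term at such an $x$, the leading term of $\Lambda$ is $2j(j+1)(1+Nj/2)f_j\rho^j$. So $\Lambda_\rho(\cdot,x)$ has only zeros of finite order.

Let $O$ be the part of this set where $u\psi\ne0$. It is nonempty by unique continuation. Let $j\ge1$ be the least integer for which $(\partial_\rho^j\Lambda)(u^2(x),x)\not\equiv0$ on $O$. If $j\ge2$, the implicit function theorem applied to $\partial_\rho^{j-1}\Lambda=0$ makes $u$ smooth on some ball. By (2), $V$ is then smooth there, which is impossible. Hence we can choose $B$ with $u\psi\Lambda_\rho\ne0$ on $\overline B$.

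Write $\Phi=u(r_1,r_2)$, $\Theta=u(\tilde r_1,\tilde r_2)$ and $\psi=u\eta$. Then
$$\nabla\!\cdot(\rho\nabla r_1)=-\rho(mr_1+\omega r_2),\quad \nabla\!\cdot(\rho\nabla r_2)=-\omega\rho r_1,\quad \nabla\!\cdot(\rho\nabla\eta)=-\rho m\eta, \tag{8}$$
and likewise for $\tilde r_1,\tilde r_2$. Integration by parts and (8) give
$$(\Theta,W_\varphi\Phi)=2\int\varphi\rho\,\big[\nabla r_1\cdot\nabla\tilde r_1+\nabla r_2\cdot\nabla\tilde r_2-Mr_1\tilde r_1-\omega Z\big]dx,$$
where $Z=r_1\tilde r_2+r_2\tilde r_1$. Set
$$T=\nabla r_1\otimes\nabla\tilde r_1+\nabla r_2\otimes\nabla\tilde r_2-c\,\nabla\eta\otimes\nabla\eta,\qquad Y=r_1\tilde r_1-c\eta^2 .$$
Then (6) is the pointwise identity
$$\operatorname{tr}T=MY+\omega Z. \tag{9}$$

Let $\ell=\ln|u|$. Near $\overline B$, elliptic regularity gives $\ell\in W^{k+2,p}$ for all $p<\infty$. Equation (2) gives $\nabla^2\ell-V=\mu-f-|\nabla\ell|^2\in\mathcal C$.

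By (8), each of the five quotients $r$ satisfies $\nabla^2r=-2\nabla\ell\cdot\nabla r+g$ with $g\in W^{k+2,p}$. Hence $r\in W^{k+3,p}\subset C^{k+2,1/2}$ for large $p$. Modulo $\mathcal C$, we therefore have
$$\nabla(\nabla^2r)\equiv-2(D^2\ell)\nabla r,\qquad \nabla^2\operatorname{tr}T\equiv-4\,T:D^2\ell,\qquad\nabla^2(MY)\equiv2\rho M_\rho Y\,\nabla^2\ell,$$
and $\nabla^2Z\equiv0$. Taking the Laplacian of (9) gives $(4T+2\rho M_\rho Y I):D^2\ell\in\mathcal C$. Since $V$ is rough,
$$\operatorname{tr}T=-\tfrac N2\rho M_\rho Y. \tag{10}$$
Equations (9) and (10) give $\Lambda Y+\omega Z=0$. Taking the Laplacian once more gives $\rho\Lambda_\rho Y\nabla^2\ell\in\mathcal C$, so $\Lambda_\rho Y=0$ by roughness. Thus $Y=0$, and $\operatorname{tr}T=0$ by (10). These are the identities (7). ∎

Call $\varphi$ *tangent* if $(\Psi,W_\varphi\Psi)=0$. A linear functional that vanishes on all tangent $\varphi$ is a multiple of $(\Psi,W_\varphi\Psi)$. Lemma 3 has four consequences.

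- **(i)** *Some $\varphi$ is not tangent.* Otherwise (6) holds with $\Phi=\Theta=0$ and $c=1$, which gives $\psi=0$ on $B$.
- **(ii)** *If $L_0w=0$, $\Phi=(0,w)$ is real, and $(\Phi,W_\varphi\Phi)=0$ for all tangent $\varphi$, then $w$ is a multiple of $u$.* Here (7) gives $c=0$ and $\nabla(w/u)=0$ on $B$. Unique continuation finishes the argument.
- **(iii)** *If $\omega\ne0$ and $(\Phi,W_\varphi\Phi)=0$ for all tangent $\varphi$, then $\Phi=0$.* Here $v$ is a constant multiple of $\psi$ on $B$, so $\omega w=-L_1v=0$ and $\omega v=-L_0w=0$ on $B$. Apply unique continuation.
- **(iv)** *If $\omega\ne0$ and $(\Theta,W_\varphi\Phi)=0$ for all $\varphi$, then $\Phi=0$ or $\Theta=0$.* Here $v\tilde v=0$, so $v$ or $\tilde v$ vanishes on an open set. Argue as in (iii).

**Proof of Theorem 2.** *Step 1: all singular points are saddle-nodes.* Fix a finite $p>\max(N,2)$. Let $\mathcal G(u,\mu;V)$ be the left side of (2), with $0\ne u\in H^2\cap W^{2,p}$, $\mu>0$, and values in $L^2\cap L^p$. This map is smooth, and $L_1$ is Fredholm of index zero.

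A functional annihilating the range of the full derivative is some $z\in\ker L_1$ with $zu=0$. So $z=0$ by unique continuation. Hence for residual $V$, the map $(\dot u,\dot\mu)\mapsto L_1\dot u-\dot\mu u$ is onto at every wave. The waves then form a one-dimensional manifold. Moreover, either $\ker L_1=0$, or $\ker L_1=\operatorname{span}\{\psi\}$ with $\langle u,\psi\rangle=1$.

Now consider
$$\widehat{\mathcal G}(u,\mu,\psi;V)=(\mathcal G,\ L_1\psi,\ \langle u,\psi\rangle-1).$$
Its derivative in $(u,\mu,\psi)$ is Fredholm of index zero. At a zero with $\dim\ker L_1=1$, a null vector must have $\dot\mu=0$, $\dot u=t\psi$ and $t\langle G_2,\psi^3\rangle=0$. It follows that this derivative is invertible exactly when $\langle G_2,\psi^3\rangle\ne0$.

If $V$ is rough, the full derivative at such a zero is onto. To see this, let $(z,y,\theta)$ annihilate its range. Varying $\psi$ gives $\theta=0$ and $y=c\psi$. The variation (5) gives $c(\Psi,W_\varphi\Psi)=0$, so $c=0$ by (i). Then $z=0$ as before.

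Apply parametric transversality on the open set where the full derivative is onto, and use Lemma 2. For residual $V$, every wave with $\ker L_1\ne0$ satisfies (3).

*Step 2: reduction to density.* By the implicit function theorem, each saddle-node extends to a locally unique smooth family of saddle-nodes $V\mapsto(u,\mu,\psi)$. By separability, countably many such families contain all saddle-nodes. In each family, the definite ones form an open set by Theorem 1. It remains to prove that this set is dense.

Suppose instead that no saddle-node of the family is definite for $V$ in a nonempty open set $\mathcal O$. We will shrink $\mathcal O$ several times. We may assume $\gamma>0$, because the space with $\gamma=1$ embeds densely and continuously in the space with $\gamma=0$.

Let $\varpi=\exp(-\delta\sqrt{1+|x|^2})$ with $\delta>0$ small. The derivative in Step 1 remains Fredholm of index zero and injective on the spaces weighted by $\varpi^{-1}$. So the family is locally smooth in those spaces too. We may therefore assume that $\mathsf K=\varpi^{-2}K$ is a smooth $L^\infty$-valued function on $\mathcal O$.

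We record two facts.

First, if $\varphi$ is tangent, the Fredholm alternative supplies a $\dot\psi$ which, together with (5), solves the linearization of $\widehat{\mathcal G}=0$. By uniqueness, the derivative of the family in the direction $V_\varphi$ has $\dot\mu=0$ and $\dot K=-W_\varphi$.

Second, take any smooth family of Fredholm operators on an open set of potentials. Near a point where the kernel has least dimension, that dimension is constant, and every kernel element extends to a smooth family of kernel elements. By Lemma 2 we can choose such a point to be rough. We call it a *test point*.

*Step 3: the kernel of $L_0$ and the threshold.* Suppose $\dim\ker L_0\ge2$ throughout $\mathcal O$. At a test point, differentiate $L_0w=0$ in a tangent direction and pair with $w$. By (ii), every real $w\in\ker L_0$ is a multiple of $u$, a contradiction. Since (a) is open, we may assume that it holds on $\mathcal O$.

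In the components $\Phi_\pm=(v\pm w)/\sqrt2$ we have $\sigma=\operatorname{diag}(1,-1)$ and
$$H-\omega\sigma=\operatorname{diag}(-\nabla^2+\mu-\omega,\ -\nabla^2+\mu+\omega)-K. \tag{11}$$
Let $\mathcal D$ be the completion of $C_c^\infty$ in the norm $\|\nabla y\|+\|y\|_{L^2(|x|<1)}$. Poincaré's inequality gives $\|y\|_{L^2(|x|<s)}\le Cs^{1+N/2}\|y\|_{\mathcal D}$ for $s\ge1$. Hence $y\mapsto\varpi y$ is compact from $\mathcal D$ to $L^2$.

At $\omega=\mu$, the form of (11) on $\mathcal D\times H^1$ is thus coercive plus compact. It defines a smooth symmetric Fredholm family, whose kernel contains all $L^2$ eigenfunctions with $\omega=\mu$.

If this kernel were nontrivial throughout $\mathcal O$, differentiation at a test point would give $(\Phi,W_\varphi\Phi)=0$ for a nonzero real kernel element and all tangent $\varphi$. This contradicts (iii). Since invertibility is open, we may assume that $\pm\mu$ are not eigenvalues for $V\in\mathcal O$.

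*Step 4: a smooth family of offending eigenvalues.* Every $V\in\mathcal O$ now has an eigenvalue $\omega>0$, $\omega\neq\mu$, that violates (b) or (c).

Let $R$ be the inverse of the diagonal part of (11). For $\omega>\mu$ we take its boundary value from $\operatorname{Im}\omega>0$ [15], and write $\kappa=\sqrt{\omega-\mu}$. The operator $\mathsf R=\varpi R\varpi$ is compact on $L^2$ and symmetric for $(\cdot,\cdot)$. It continues analytically to a complex neighborhood of each positive $\omega\ne\mu$, because the free Green's function grows at most like $e^{|\operatorname{Im}\kappa||x-x'|}$. Put $\mathsf A(\omega,V)=I-\mathsf R\mathsf K$.

For real $\omega>0$, $\omega\neq\mu$, the kernel of $\mathsf A$ consists of the functions $\varpi\Phi$ with $\Phi$ an $L^2$ eigenfunction. This is clear for $\omega<\mu$. For $\omega>\mu$, put $g=K\Phi$, whose Fourier transform is smooth. If $\Phi\in L^2$ is an eigenfunction, then $\hat g_+/(|\xi|^2-\kappa^2)\in L^2$. This forces
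$$\hat g_+(\xi)=0\quad\text{for }|\xi|=\kappa, \tag{12}$$
and then $\Phi=Rg$. Conversely, let $\Phi=RK\Phi$. The number $\langle g,Rg\rangle=\langle K\Phi,\Phi\rangle$ is real, while its imaginary part is a positive multiple of $\int_{|\xi|=\kappa}|\hat g_+|^2$. So (12) holds, and $\Phi\in L^2$.

Locally, Lyapunov–Schmidt reduction expresses $\ker\mathsf A\ne0$ as the vanishing of a determinant $d(\omega,V)$, which is smooth and is holomorphic in $\omega$. We have $d(\cdot,V)\not\equiv0$, since eigenvalues in the upper half-plane are isolated. Near a zero of order $j$ in $\omega$, all zeros of order $j$ lie on the smooth graph defined by $\partial_\omega^{j-1}d=0$.

Hence the offending pairs $(\omega,V)$ are covered by countably many graphs $\omega=\zeta_i(V)$. We take each $\zeta_i$ smooth near a closed ball on which it avoids $0$ and $\pm\mu$. By Lemma 1, the set of $V$ in this ball for which $\zeta_i(V)$ is an offending eigenvalue is closed. These sets cover $\mathcal O$, so by Baire's theorem one of them has interior.

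We may thus assume that a smooth real function $\omega(V)$ is an offending eigenvalue throughout $\mathcal O$.

*Step 5: the contradiction.* Choose a test point for $\mathsf A(\omega(V),V)$. Take an eigenfunction $\Phi$ there and extend it smoothly, with $g=K\Phi$ and $\Phi=Rg$.

If $\omega<\mu$, let $e=0$. If $\omega>\mu$, let $e$ have components $e_+=a_1e^{i\kappa x_1}+a_2e^{-i\kappa x_1}$ and $e_-=0$, with fixed constants $a_1,a_2$. By (12), $(e,g)=0$ along the family.

The kernel of the transpose $I-\mathsf K\mathsf R$ is $\mathsf K\ker\mathsf A$. By (12) and the Fredholm alternative, the equation
$$\Theta=e+RK\Theta,\qquad\varpi\Theta\in L^2,$$
is solvable at the test point. Each of its solutions solves (4) locally.

Differentiation in a tangent direction $V_\varphi$ gives
$$\dot g=K\dot\Phi-W_\varphi\Phi,\qquad\dot\Phi=\dot\omega R_\omega g+R\dot g,\qquad(e,\dot g)=-\dot\omega\,(e_\omega,g),$$
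where the subscript $\omega$ denotes a derivative. The weights make all the pairings converge. Insert these relations into $(\Theta,\dot g)=(e,\dot g)+(K\Theta,R\dot g)$. The terms in $\dot\Phi$ cancel, leaving
$$(\Theta,W_\varphi\Phi)=\dot\omega\,\beta(\Theta),\qquad\beta(\Theta)=(e_\omega,g)+(K\Theta,R_\omega g). \tag{13}$$
The functional $\beta$ is linear and does not depend on $\varphi$.

Suppose $\omega<\mu$. Since (b) fails, the energy is not definite on the real eigenspace. So we can take $\Phi\ne0$ real with $\mathcal E(\Phi)=0$. As $R_\omega=R\sigma R$, we get $\beta(\Phi)=(\Phi,\sigma\Phi)=0$. Then (13) with $\Theta=\Phi$ contradicts (iii).

Suppose $\omega>\mu$. As $a_1,a_2$ vary, the solutions $\Theta$ form a space of dimension at least three, since $\Phi$ itself is a solution with $e=0$. Fix a nontangent $\varphi_*$. Some $\Theta\ne0$ satisfies both $\beta(\Theta)=0$ and $(\Theta,W_{\varphi_*}\Phi)=0$. Every $\varphi$ is a tangent function plus a multiple of $\varphi_*$. So (13) gives $(\Theta,W_\varphi\Phi)=0$ for all $\varphi$, which contradicts (iv).

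Definite saddle-nodes are therefore dense in every family, and the theorem follows. ∎

Two examples show when the genericity in Theorem 2 is needed.

**Example 1.** Let a saddle-node have $u>0$. Then $u$ is the ground state of $-L_0$, so $-L_0\ge0$ and (a) holds. For a real eigenvalue $\omega\neq0$, Eq. (4) gives $\mathcal E(\Phi)=2\langle w,-L_0w\rangle$. This is positive, since $L_0w=0$ would force $\Phi=0$. Hence such a saddle-node is definite for every $V$, and the conclusion of [2] holds for positive waves without exception.

**Example 2.** For waves with one node, the situation is different. Consider the cubic-quintic model used in [2],
$$iU_t+U_{xx}-V(x)U+|U|^2U-|U|^4U=0. \tag{14}$$
We use the oscillatory instability caused by three nearly equally spaced linear levels, studied by Goodman [8], and make its onset coincide with a saddle-node.

**Theorem 3.** *There is a real $V\in C_c^\infty(\mathbb R)$ for which (14) has a saddle-node at which $L_0$ and $L_1$ have simple kernels, one branch is linearly stable, and the other has $n_{\rm u}=2$. The growth rate on the unstable branch is of order $|\mu-\mu_0|^{1/4}$, where $\mu_0$ is the bifurcation value.*

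**Proof.** It suffices to treat $f=\varepsilon(\rho-\rho^2)$ for some $\varepsilon>0$. The rescaling $U(x/\sqrt\varepsilon,t/\varepsilon)$ then gives (14).

We first choose a linear potential. Let $E_j$ and $\phi_j$, $j=0,1,2$, denote the lowest levels and real normalized eigenfunctions of a Schrödinger operator. Fix $\chi\in C_c^\infty$ and put
$$I_j=\int\phi_1^j\phi_0\phi_2,\qquad J_j=\int\phi_1^{j+2},\qquad D=\int\chi(\phi_0^2-2\phi_1^2+\phi_2^2).$$
For the harmonic oscillator $-\partial_x^2+x^2$, the levels are $1,3,5$, and $\phi_0\phi_2/\phi_1^2=(2-x^{-2})/(2\sqrt2)$. The mean of $x^{-2}$ is $4/3$ for the weight $x^4e^{-2x^2}$, and $6/5$ for the weight $x^6e^{-3x^2}$. Hence
$$I_2/J_2=\sqrt2/6,\qquad I_4/J_4=\sqrt2/5 .$$
Since $\phi_1(0)=0$, we have $D>0$ for a nonzero $\chi\ge0$ supported near zero.

Take $V_n\in C_c^\infty$ with $V_n+n^2=x^2$ for $|x|\le n-1$, and $V_n+n^2\ge(n-1)^2$ elsewhere. By min-max, the three lowest levels for $V_n+n^2+\tau\chi$ converge to those for $x^2+\tau\chi$, and the eigenfunctions converge in $H^1$. This convergence is locally uniform in $\tau$.

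The $\tau$-derivative of $E_0-2E_1+E_2$ is $D$. So this quantity vanishes at some $\tau_n\to0$. For large $n$, the potential $V_*=V_n+\tau_n\chi$ therefore satisfies
$$E_2<0,\qquad E_1-E_0=E_2-E_1=:\Omega,\qquad D\ne0,\qquad\frac{I_2}{J_2}\notin\Big\{\frac{I_4}{J_4},\frac{2I_4}{J_4}\Big\}. \tag{15}$$
From now on, all these quantities refer to $V_*$.

Let $V=V_*+\varepsilon\tau\chi$. Lyapunov–Schmidt reduction gives waves, smooth in $(y,\tau,\varepsilon)$ for $(y,\tau)$ in any compact subset of $(0,\infty)\times\mathbb R$ and small $\varepsilon$:
$$u=\sqrt y\,\phi_1+O(\varepsilon),\qquad\mu=-E_1+\varepsilon\mu_1+O(\varepsilon^2),\qquad\mu_1=yJ_2-y^2J_4-\tau\!\int\!\chi\phi_1^2 .$$
For small $\varepsilon>0$, $\mu$ has a nondegenerate maximum at a point $y_c(\tau,\varepsilon)$. This point is smooth in $(\tau,\varepsilon)$, and $y_c(\tau,0)=y_*=J_2/(2J_4)$.

At $y_c$, the function $\psi=u_y$ lies in $\ker L_1$, and $\langle u,\psi\rangle=\frac12+O(\varepsilon)$. Differentiating (2) twice gives $\langle G_2,\psi^3\rangle=\mu_{yy}\langle u,\psi\rangle\ne0$. In one dimension the kernels of $L_0$ and $L_1$ are simple. So this wave is a saddle-node that satisfies all the hypotheses of [2].

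At $\varepsilon=0$, the operator $\sigma H$ is self-adjoint. It has isolated double eigenvalues $0$ and $\pm\Omega$, since $\Omega<-E_1$. These are the only eigenvalues that have an eigenfunction with $\mathcal E\le0$. By Lemma 1, for small $\varepsilon$ any nonreal eigenvalue lies near one of them. None lies near zero, because zero keeps multiplicity at least two.

The eigenspace at $\Omega$ is spanned by $(\Phi_+,\Phi_-)=(\phi_2,0)$ and $(0,\phi_0)$. Using the spectral projection, the two nearby eigenvalues are $\Omega+\varepsilon\nu$, where $\nu$ runs over the eigenvalues of a real $2\times2$ matrix that is smooth in $(y,\tau,\varepsilon)$. At $\varepsilon=0$ this matrix is
$$\begin{pmatrix}h_2&b\\-b&-h_0\end{pmatrix},\qquad h_j=\int(\tau\chi+\mu_1-2y\phi_1^2+3y^2\phi_1^4)\phi_j^2,\qquad b=-yI_2+2y^2I_4 .$$
Let $\Delta(y,\tau,\varepsilon)$ be the discriminant of the matrix. We have $h_0+h_2=\tau D+a(y)$ for a polynomial $a$, so
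$$\Delta(y,\tau,0)=(\tau D+a(y))^2-4b(y)^2 .$$
By (15),
$$b(y_*)=y_*J_2\Big(\frac{I_4}{J_4}-\frac{I_2}{J_2}\Big)\ne0,\qquad b'(y_*)=J_2\Big(\frac{2I_4}{J_4}-\frac{I_2}{J_2}\Big)\ne0 .$$
Choose $s=\pm1$ with $a'(y_*)\ne2sb'(y_*)$. Then choose $\tau_*$ with $\tau_*D+a(y_*)=2sb(y_*)$. At $(y_*,\tau_*,0)$,
$$\Delta=0,\qquad\Delta_\tau=4sbD\ne0,\qquad\Delta_y=4sb\,(a'-2sb')\ne0 .$$
Since $y_c(\tau,0)$ does not depend on $\tau$, the implicit function theorem gives $\tau(\varepsilon)$ with $\Delta(y_c,\tau(\varepsilon),\varepsilon)=0$.

Fix a small $\varepsilon>0$ and this value of $\tau$. Then $\Delta$ has a simple zero in $y$ exactly at the saddle-node. On the branch where $\Delta>0$, the whole spectrum of (4) is real. On the other branch there is one nonreal quartet, with growth rate $\frac\varepsilon2\sqrt{-\Delta}$. This rate is of order $|y-y_c|^{1/2}$, and hence of order $|\mu-\mu_0|^{1/4}$. ∎

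In summary, linear stability can switch at a nondegenerate saddle-node of solitary waves, even though no eigenvalue crosses zero there. For every nonlinearity in our class and in every dimension, this happens only for a meagre set of real localized potentials. Outside a meagre set, all bifurcations within the set of real waves are saddle-nodes, and the number of unstable eigenvalues is unchanged across each of them. Our proofs use a real energy and a potential that decays at infinity. The corresponding whole-spectrum statements for periodic and for complex PT-symmetric potentials are not addressed here.

---

[1] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983).

[2] J. Yang, Phys. Rev. E **85**, 037602 (2012); arXiv:1112.2583.

[3] J. Yang, in *Spontaneous Symmetry Breaking, Self-Trapping, and Josephson Oscillations*, edited by B. A. Malomed (Springer, 2013), pp. 639–655.

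[4] J. H. Maddocks, Arch. Rational Mech. Anal. **99**, 301 (1987).

[5] M. Grillakis, Comm. Pure Appl. Math. **43**, 299 (1990).

[6] S. Cuccagna, D. Pelinovsky and V. Vougalter, Comm. Pure Appl. Math. **58**, 1 (2005).

[7] S. Cuccagna, Physica D **238**, 38 (2009); arXiv:0801.4237.

[8] R. H. Goodman, J. Phys. A **44**, 425101 (2011); arXiv:1101.5964.

[9] J. Yang, Physica D **244**, 50 (2013); arXiv:1204.2592.

[10] S. Smale, Amer. J. Math. **87**, 861 (1965).

[11] J.-C. Saut and R. Temam, Comm. Partial Differential Equations **4**, 293 (1979).

[12] K. Uhlenbeck, Amer. J. Math. **98**, 1059 (1976).

[13] F. Klopp and M. Zworski, Helv. Phys. Acta **68**, 531 (1995).

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, 1985).

[15] S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **2**, 151 (1975).
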